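\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\ccF}{\mathscr F}
\newcommand{\eps}{\varepsilon}
\newcommand{\stage}[1]{\smallskip\noindent\textbf{Stage #1.}}

\begin{document}

\title[Hamiltonian cycles and dense link graphs: a short proof]
{Hamiltonian cycles in hypergraphs with dense link graphs: a short proof}
\author{Claude}
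\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05C65. Secondary: 05C45}
\keywords{Hamiltonian cycles, Dirac's theorem, hypergraphs, blow-ups}

\begin{abstract}
Polcyn, Reiher, R\"odl, and Sch\"ulke and, independently, Lang and Sanhueza-Matamala proved
that minimum $(k-2)$-degree $(5/9+o(1))n^2/2$ forces a tight Hamiltonian cycle in a
$k$-uniform hypergraph on $n$ vertices. We give a short proof that relies on classical
results only. It replaces absorption, regularity, and blow-up covers by a single random
greedy tiling with blow-ups of one constant size.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dirac~\cite{Dirac}, a graph with $n\ge 3$ vertices is Hamiltonian as soon as
all its degrees are at least $n/2$. The known analogues of this statement for hypergraphs tend
to have long proofs. The purpose of this article is to prove one of them by a short argument.

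\subsection{Hypergraphs and Hamiltonian cycles}
We write $[t]=\{1,\dots,t\}$ and denote the set of $k$-element subsets of $X$ by $X^{(k)}$.
A \emph{$k$-uniform hypergraph}, or \emph{$k$-graph}, $H=(V,E)$ has a finite vertex set $V$
and an edge set $E\subseteq V^{(k)}$. A (tight) \emph{Hamiltonian cycle} of $H$ is a cyclic
ordering of $V$ in which any $k$ consecutive vertices form an edge. For $1\le i<k$ the
\emph{minimum $i$-degree} $\delta_i(H)$ is the largest integer such that every set of $i$
vertices lies in at least that many edges.

Katona and Kierstead~\cite{KK} were the first to ask how large $\delta_i(H)$ has to be in order
to force a Hamiltonian cycle. For $i=k-1$ the asymptotic answer was found by R\"odl, Ruci\'nski,
and Szemer\'edi~\cite{RRS}.

\begin{theorem}
Let $k\ge 2$ and $\alpha>0$. If $n$ is sufficiently large, then an $n$-vertex $k$-graph $H$ has
a Hamiltonian cycle whenever $\delta_{k-1}(H)\ge\bigl(\frac12+\alpha\bigr)n$.
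\end{theorem}

We are concerned with the corresponding result for $i=k-2$.

\begin{theorem}\label{t:main}
Let $k\ge 3$ and $\alpha>0$. If $n$ is sufficiently large, then an $n$-vertex $k$-graph $H$ has
a Hamiltonian cycle whenever $\delta_{k-2}(H)\ge\bigl(\frac59+\alpha\bigr)\frac{n^2}2$.
\end{theorem}

The constant $\frac59$ cannot be lowered, as Han and Zhao~\cite{HZ} showed.
Theorem~\ref{t:main} was proved for $k=3$ by Reiher, R\"odl, Ruci\'nski, Schacht, and
Szemer\'edi~\cite{R3} and for $k=4$ in~\cite{R4}. The general case is due to Polcyn, Reiher,
R\"odl, and Sch\"ulke~\cite{PRRS} and, independently, to Lang and Sanhueza-Matamala~\cite{LS}.
All these proofs use the absorption method, and the last one uses hypergraph regularity as well.
Later, Lang and Sanhueza-Matamala~\cite{LSband} obtained the result again as a consequence of
their far more general hypergraph bandwidth theorem. Their method of \emph{blow-up covers}
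avoids both techniques and is the closest predecessor of our argument. For progress on smaller
values of $i$ we refer to~\cite{LSV,LWZZ}.

\subsection{Organisation and overview}
A typical set of $s$ vertices of $H$, where $s$ is a large constant, inherits the degree
condition. So by a theorem of Erd\H os, $H$ contains many blow-ups of $s$-vertex hypergraphs
satisfying this condition. Such blow-ups have spanning paths, and it remains to tile $H$ with
them, to link the tiles, and to take care of the vertices that were missed. This general plan
comes from~\cite{Lang,LSband}.

The simplification lies in the Tiling Lemma (Proposition~\ref{p:tile}), which appears to be new.
It provides an almost spanning tiling that is also \emph{representative}: each of polynomially
many given sets of $s$-tuples has about the same density in the tiles as it has globally.
As a result, every missed vertex can be inserted into most of the tiles, and every tile can be
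linked directly to most of the other tiles. Dirac's theorem then arranges the tiles in a cycle,
and all further steps take place inside one tile or two consecutive ones. In a blow-up cover,
by comparison, the missed vertices are collected by further blow-ups on smaller scales, still
others serve as connections, and one has to control how all of them cut into one another
(see~\cite{LSdirac} for an account in the graph case).

Section~\ref{s:prelim} lists the classical results we use and fixes the terminology.
Sections~\ref{s:conn} and~\ref{s:fill} deal with walks in hypergraphs of constant size. Their
content is known in substance, and we credit the ideas where they occur, but we give complete
proofs. The Tiling Lemma is established in Section~\ref{s:tile} and Theorem~\ref{t:main} in
Section~\ref{s:main}. Throughout, $k\ge 3$ is fixed.

\section{Preliminaries}\label{s:prelim}

\subsection{Classical results}
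Besides Dirac's theorem we need four standard tools. An \emph{$(s,m)$-box} is a product
$B=V_1\times\dots\times V_s$ of pairwise disjoint sets of size $m$, called its \emph{classes}.
Its \emph{vertex set} is $V(B)=V_1\cup\dots\cup V_s$.

\begin{theorem}[Erd\H os~\cite{E}]\label{t:erdos}
For all $s,m,r\in\NN$ and $\delta>0$ there is some $u_0$ with the following property. Let
$U_1,\dots,U_s$ be sets of the same size $u\ge u_0$, not necessarily disjoint. If a set
$F\subseteq U_1\times\dots\times U_s$ with $|F|\ge\delta u^s$ is coloured with $r$ colours,
then it contains a monochromatic $(s,m)$-box.
\end{theorem}

The usual formulation says that large $s$-graphs of positive density contain complete
$s$-partite $s$-graphs with classes of any prescribed size. To get the above version, apply it
to the most frequent colour on disjoint copies of $U_1,\dots,U_s$, ask for classes of size $sm$,
and pass to disjoint subsets of size~$m$.

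\begin{theorem}[Erd\H os and Gallai~\cite{EG}]\label{t:EG}
A graph on $c$ vertices whose largest matching has $\nu$ edges has at most
$\max\bigl\{\binom{2\nu+1}2,\binom\nu2+\nu(c-\nu)\bigr\}$ edges.
\end{theorem}

\begin{lemma}[Farkas, see~\cite{Sch}]\label{l:farkas}
Let $f,f_1,\dots,f_p\in\RR^t$. If $\omega\cdot f\ge0$ holds for every $\omega\in\RR^t$ with
$\omega\cdot f_1,\dots,\omega\cdot f_p\ge0$, then $f$ is a nonnegative linear combination of
$f_1,\dots,f_p$.
\end{lemma}

\begin{lemma}[Azuma and Hoeffding, see~\cite{JLR}]\label{l:azuma}
If $X_0,\dots,X_N$ is a martingale with $|X_i-X_{i-1}|\le c$ for all $i\in[N]$, then
$\PP(|X_N-X_0|\ge\lambda)\le2\exp\bigl(-\lambda^2/(2Nc^2)\bigr)$ for all $\lambda>0$.
The same bound holds for $\PP(|X-\EE X|\ge\lambda)$ if $X$ is a function of at most $N$
independent random variables and changing one of them alters $X$ by at most $c$.
\end{lemma}

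\subsection{Graphs}
The constant $\frac59$ is dictated by the next lemma. For results of this kind see Cooley and
Mycroft~\cite{CM} as well as~\cite{R3,LS}.

\begin{dfn}
A graph on $t\ge1$ vertices is \emph{dense} if it has at least $\frac5{18}t^2+2t$ edges.
Its \emph{core} is its component with the most vertices.
\end{dfn}

Note that a dense graph has $t\ge12$ vertices. Its core is unique by part~\ref{i:size} below.

\begin{lemma}\label{l:core}
Let $C$ be the core of a dense graph $G$ on $t$ vertices. Then
\begin{enumerate}[label=\upshape(\roman*)]
\item\label{i:size} $C$ has more than $\frac23t$ vertices and more than $\frac29t^2+2t$ edges,
\item\label{i:odd} $C$ is not bipartite,
\item\label{i:match} $C$ has a matching with at least $\frac t3+1$ edges,
\item\label{i:meet} and $C$ shares an edge with the core $C'$ of any dense graph $G'$ on the same
vertex set.
\end{enumerate}
\end{lemma}

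\begin{proof}
If no component had more than $\frac23t$ vertices, then some union of components would have
between $\frac13t$ and $\frac23t$ vertices, whence $e(G)\le\frac12t^2-\frac29t^2=\frac5{18}t^2$.
So $C$ has $c=t-d$ vertices for some $d<\frac t3$, and~\ref{i:size} follows from
\begin{equation}\label{e:core}
e(C)\ge e(G)-\tfrac12d^2\ge\tfrac5{18}t^2+2t-\tfrac12d^2 .
\end{equation}
If $C$ were bipartite, we would get $e(G)\le\frac14(t-d)^2+\frac12d^2\le\frac14t^2$. This
proves~\ref{i:odd}.

Suppose that the largest matching of $C$ has $\nu<\frac t3+1$ edges. Then
$\binom{2\nu+1}2<\frac29t^2+\frac53t+3<e(C)$ by~\ref{i:size}. Moreover, $\nu c-\frac12\nu^2$
increases with $\nu$ on $[0,c]$ and $\frac t3+1\le c$, so~\eqref{e:core} yields
\[
\tbinom\nu2+\nu(c-\nu)\le\bigl(\tfrac t3+1\bigr)(t-d)-\tfrac1{18}t^2
\le\tfrac5{18}t^2+t-\tfrac13td<e(C).
\]
This contradicts Theorem~\ref{t:EG}, and~\ref{i:match} is proved.

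For~\ref{i:meet} let $W$, $X$, $Y$, and $Z$ be the sets of vertices lying in both cores, only
in $C$, only in $C'$, and in neither. Their sizes satisfy $x,y,z<\frac t3<w$ by~\ref{i:size}.
Neither $G$ nor $G'$ has an edge between $X$ and $Y$ or between $W$ and $Z$. Every common edge
of $G$ and $G'$ lies inside one of the four sets. If none lies inside $W$, then counting the
union and the intersection of the two edge sets gives
\[
e(G)+e(G')\le\bigl(\tfrac12t^2-xy-wz\bigr)+\tfrac12(x^2+y^2+z^2)
\le\tfrac12t^2+\tfrac12(x-y)^2\le\tfrac59t^2 ,
\]
which is impossible for two dense graphs.
\end{proof}

\subsection{Hypergraphs}
A \emph{walk} in a $k$-graph $R$ is a sequence of vertices any $k$ consecutive entries of which
form an edge. Its \emph{order} is its number of entries, and it is a \emph{path} if they are
distinct. For $k$-tuples $x$ and $y$, an \emph{$x$-$y$-walk} is a walk of order at least $2k$
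that starts with $x$ and ends with $y$.

\begin{fact}\label{f:concat}
If two $k$-tuples $x$ and $y$ enumerate edges of $R$ and differ in at most one position, then
their concatenation $xy$ is a walk.
\end{fact}

\begin{proof}
Any $k$ consecutive entries of $xy$ form the same set as $x$ or as $y$.
\end{proof}

For $S\in V(R)^{(k-2)}$ the \emph{link graph} $R_S$ has vertex set $V(R)$, and its edges are
the pairs $ab$ with $S\cup\{a,b\}\in E(R)$.

\begin{dfn}
A $k$-graph $R$ is \emph{rich} if it has at least $3k$ vertices and all its link graphs are dense.
In this case $C_S$ denotes the core of $R_S$. The sets $S\cup\{a,b\}$ with $S\in V(R)^{(k-2)}$
and $ab\in E(C_S)$ are the \emph{core edges} of $R$. A \emph{core tuple} is a $k$-tuple
enumerating a core edge in any order.
\end{dfn}

\subsection{Patterns}
Let $H=(V,E)$ be a $k$-graph. The \emph{pattern} of a tuple $T=(v_1,\dots,v_t)\in V^t$ is the
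$k$-graph on $[t]$ whose edges are the sets $e\in[t]^{(k)}$ with $\{v_i\colon i\in e\}\in E$.
We call $T$ \emph{rich} if its pattern is rich. This property does not depend on the order of
the entries of $T$. The following observation is immediate from the definitions.

\begin{fact}\label{f:lift}
Suppose that all tuples in $V_1\times\dots\times V_t\subseteq V^t$ have the same pattern $R$,
where $V_1,\dots,V_t$ are nonempty. If $w_1\dots w_\ell$ is a walk in $R$, then every sequence
$v_1\dots v_\ell$ of distinct vertices with $v_i\in V_{w_i}$ for all $i\in[\ell]$ is a path
in $H$. \qed
\end{fact}

We call such a path a \emph{lift} of the walk. The degree condition of Theorem~\ref{t:main}
is only used through the next lemma, a version of the inheritance lemma of~\cite{Lang}.

\begin{lemma}\label{l:sample}
For every $\alpha>0$ there is some $t_0\ge3k$ such that the following holds if $t\ge t_0$ and
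$n$ is sufficiently large in terms of $t$. Let $H=(V,E)$ be an $n$-vertex $k$-graph with
$\delta_{k-2}(H)\ge\bigl(\frac59+\alpha\bigr)\frac{n^2}2$, and let $v\in V$. Then among the
tuples in $V^t$ with last entry $v$, the proportion of those that are not rich is at
most~$t^{-2k}$. Consequently, the same bound holds among all tuples in $V^t$.
\end{lemma}

\begin{proof}
Put $v_t=v$ and choose $v_1,\dots,v_{t-1}\in V$ independently and uniformly at random. Two
entries coincide with probability at most $t^2/n$. Fix $S\in[t]^{(k-2)}$ and condition on any
distinct values of the entries $v_i$ with $i\in S$. Let $X$ be the number of edges in the link
graph of $S$ in the pattern. Each pair from $[t-1]\setminus S$ is such an edge with probability
at least $\frac59+\alpha$. So for large $t_0$ we have
\[
\EE X\ge\bigl(\tfrac59+\alpha\bigr)\tbinom{t-k+1}2\ge\tfrac5{18}t^2+2t+\tfrac\alpha4t^2 .
\]
Changing one further entry alters $X$ by at most $t$. By Lemma~\ref{l:azuma} the link graph thus
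fails to be dense with probability at most $2\exp(-\alpha^2t/32)$. Altogether, the tuple fails
to be rich with probability at most $t^2/n+2t^{k-2}\exp(-\alpha^2t/32)\le t^{-2k}$.
\end{proof}

\section{The Connecting Lemma}\label{s:conn}

In this section we show that the core tuples of a rich $k$-graph $R$ can be joined by walks.
Let $\Gamma(R)$ be the graph on the set of core tuples in which two tuples are adjacent if they
differ in exactly one position. The three steps of the following proof correspond to the
switchers, the outer connectivity, and the arcs of Lang and Sanhueza-Matamala~\cite{LS}.

\begin{prop}[Connecting Lemma]\label{p:conn}
If $R$ is a rich $k$-graph on $t$ vertices, then $\Gamma(R)$ is connected. In particular, for
any two core tuples $x$ and $y$ there is an $x$-$y$-walk of order at most $kt^k$.
\end{prop}

\begin{proof}
For $I\in[k]^{(2)}$ we say that a core tuple $x$ has \emph{type} $I$ if $\{x_i\colon i\in I\}$
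is an edge of $C_S$, where $S=\{x_j\colon j\notin I\}$. Every core tuple has at least one type.
An \emph{$I$-frame} is an injection from $[k]\setminus I$ to $V(R)$.

First, fix $I$ and an $I$-frame with image $S$. The tuples of type $I$ extending this frame
correspond to the ordered pairs $(a,b)$ with $ab\in E(C_S)$, that is, to the edges of the
bipartite double cover of $C_S$. Edges with a common end correspond to adjacent tuples. The
double cover is connected, because $C_S$ is connected and, by Lemma~\ref{l:core}\ref{i:odd},
not bipartite. So all these tuples lie in one component of $\Gamma(R)$.

Second, consider two $I$-frames that differ in exactly one position and have images $S$ and~$S'$.
By Lemma~\ref{l:core}\ref{i:meet} the cores $C_S$ and $C_{S'}$ have a common edge, which extends
the two frames to adjacent tuples of type $I$. As $t\ge3k$, we can pass from any $I$-frame to
any other by such single changes, going through a third frame whose image avoids both. Hence
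all tuples of type $I$ lie in one component of $\Gamma(R)$.

Third, fix a set $Q$ of $k-3$ vertices and put $t'=t-|Q|$. By Lemma~\ref{l:core}\ref{i:size},
each vertex $a\notin Q$ gives rise to more than $\frac29t^2$ triples
$\{a,b,c\}\subseteq V(R)\setminus Q$ with $bc\in E(C_{Q\cup\{a\}})$. Since
$\frac29t^2t'>\binom{t'}3$, some triple arises from two of its vertices, say
\[
bc\in E(C_{Q\cup\{a\}})\qquad\text{and}\qquad ac\in E(C_{Q\cup\{b\}}).
\]
Given distinct $h,i,j\in[k]$, place $a$, $b$, $c$ in the positions $h$, $i$, $j$ and fill the
other positions with $Q$. The resulting tuple has both types $\{i,j\}$ and $\{h,j\}$. So
intersecting types belong to the same component, and therefore $\Gamma(R)$ is connected.

Finally, by Fact~\ref{f:concat}, concatenating the at most $t^k$ tuples on a path from $x$ to $y$
in $\Gamma(R)$ produces the desired walk. If $x=y$ we take $xx$.
\end{proof}

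The next lemma will allow us to pass from one tile to another and to pick up single vertices.

\begin{lemma}\label{l:extend}
Let $R$ be a rich $k$-graph on $t$ vertices, and let $W\subseteq V(R)$ be such that the induced
subhypergraph $R[W]$ is rich as well.
\begin{enumerate}[label=\upshape(\alph*)]
\item\label{i:half} If $|W|\ge\frac t2$, then every core tuple of $R[W]$ is a core tuple of $R$.
\item\label{i:vertex} If $V(R)\setminus W=\{v\}$, then some walk of order $3k$ in $R$ contains $v$
exactly once and starts and ends with a core tuple of $R[W]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{i:half} let $S\in W^{(k-2)}$. By Lemma~\ref{l:core}\ref{i:size} the core of $R[W]_S$ has
more than $\frac t3$ vertices, so it meets the core of $R_S$. Being a connected subgraph of $R_S$,
it is contained in that core.

For \ref{i:vertex} take $Q\in W^{(k-3)}$ and $a\in W\setminus Q$. Both $R[W]_{Q\cup\{a\}}$ and
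$R_{Q\cup\{v\}}-v$ are dense graphs on~$W$, so by Lemma~\ref{l:core}\ref{i:meet} their cores share
an edge $bc$. Let $x$ enumerate the core edge $Q\cup\{a,b,c\}$ of $R[W]$, and obtain $x'$ from $x$
by replacing $a$ with $v$. By Fact~\ref{f:concat}, $xx'x$ is a walk.
\end{proof}

\section{The Filling Lemma}\label{s:fill}

The result of this section says, in the language of walks, that a nearly balanced blow-up of a
rich $k$-graph has spanning paths with prescribed ends. It is a simple instance of the
allocation arguments in~\cite{LSband}.

\begin{prop}[Filling Lemma]\label{p:fill}
Let $R$ be a rich $k$-graph on $t$ vertices and let $m$ be sufficiently large in terms of $R$.
If $x$, $y$ are core tuples and $f\colon V(R)\to\ZZ$ has all its values in
$\bigl[(1-\frac1{2t})m,m\bigr]$, then there is an $x$-$y$-walk in which every vertex $v$ occurs
exactly $f(v)$ times.
\end{prop}

We keep $R$ fixed and write $\one_X\colon V(R)\to\{0,1\}$ for the indicator function of
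$X\subseteq V(R)$. For a function $f$ on $V(R)$ we put $f(X)=\sum_{v\in X}f(v)$ and
$\Sigma f=f(V(R))$. The proof combines a fractional statement with an integral one, as is common
in the theory of hypergraph matchings (see~\cite{KM}). The first of them adapts an argument of
Alon, Frankl, Huang, R\"odl, Ruci\'nski, and Sudakov~\cite{AFHRRS}.

\begin{lemma}\label{l:cone}
If $m>0$ and $f\colon V(R)\to\RR$ has all its values in $\bigl[(1-\frac1t)m,m\bigr]$, then $f$ is
a nonnegative linear combination of the functions $\one_e$, where $e$ ranges over the core edges.
\end{lemma}

\begin{proof}
Since $\Sigma f\ge(t-1)m$, all coefficients in the identity
\[
f=\sum_{v\in V(R)}\Bigl(\frac{\Sigma f}{t-1}-f(v)\Bigr)\one_{V(R)\setminus\{v\}}
\]
are nonnegative. So it suffices to represent $\one_U$ for each set $U$ of $t-1$ vertices. By
Lemma~\ref{l:farkas} we need to show $\omega(U)\ge0$ for every weight function
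$\omega\colon V(R)\to\RR$ with $\omega(e)\ge0$ for all core edges $e$.

Let $S$ consist of $k-2$ vertices of smallest weight in $U$, and let $\mu$ be their average weight.
Then $\omega(u)\ge\mu$ for all $u\in U\setminus S$, and if $\mu\ge0$ we are done. Suppose $\mu<0$.
By Lemma~\ref{l:core}\ref{i:match} the core $C_S$ has a matching $M$ inside $U\setminus S$ with
$|M|\ge t/3\ge|U|/k$. Now
\[
\omega(U)-\mu|U|=\sum_{u\in U\setminus S}\bigl(\omega(u)-\mu\bigr)
\ge\sum_{ab\in M}\bigl(\omega(S\cup\{a,b\})-k\mu\bigr)\ge-k\mu|M|\ge-\mu|U| . \qedhere
\]
\end{proof}

\begin{lemma}\label{l:lattice}
Every $f\colon V(R)\to\ZZ$ with $k\mid\Sigma f$ is an integer combination of the functions
$\one_e$, where $e$ ranges over the core edges.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the group of these combinations. If two adjacent tuples in $\Gamma(R)$ have first
entries $a$ and $b$, then $\one_{\{a\}}-\one_{\{b\}}\in\Lambda$. Every vertex lies in some
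$(k-2)$-set and is therefore the first entry of some core tuple. As $\Gamma(R)$ is connected,
we get $\one_{\{a\}}-\one_{\{b\}}\in\Lambda$ for all vertices $a$ and $b$. Thus $\Lambda$ contains
all integer functions with sum $0$, and also one with sum~$k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:fill}]
For all core tuples $x$, $y$ and every $r\in\{0,\dots,k-1\}$ we fix an $x$-$y$-walk $W(x,y,r)$
of order congruent to $r$ modulo $k$ that contains every core tuple as a segment. To obtain it,
concatenate the tuples along a closed walk in $\Gamma(R)$ that starts and ends at $x$ and visits
all of $\Gamma(R)$. Then append $x_1\dots x_r$. The walk now ends with a cyclic shift of $x$, which
is again a core tuple, and from there we follow a path in $\Gamma(R)$ to~$y$.

Let $p$ be the number of core edges. Choose an integer $K$ that bounds the orders of these
finitely many walks and is so large that every $g\colon V(R)\to\{0,\dots,p\}$ with
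$k\mid\Sigma g$ has a representation as in Lemma~\ref{l:lattice} with all coefficients in
$[-K,K]$. Let $m\ge2tK(p+1)$.

Given $x$, $y$, and $f$, take $r\equiv\Sigma f\pmod k$ and let $w(v)$ count the occurrences of $v$
in $W(x,y,r)$. In the following, all sums run over the core edges. The function
$f'=f-w-K\sum_e\one_e$ has its values in $\bigl[(1-\frac1t)m,m\bigr]$, so Lemma~\ref{l:cone} gives
$f'=\sum_e\lambda_e\one_e$ with $\lambda_e\ge0$. Next, $g=f'-\sum_e\lfloor\lambda_e\rfloor\one_e$
has its values in $\{0,\dots,p\}$ and satisfies $k\mid\Sigma g$. Hence $g=\sum_ez_e\one_e$ with
integers $z_e\ge-K$, and
\[
f=w+\sum_e\bigl(\lfloor\lambda_e\rfloor+K+z_e\bigr)\one_e
\]
with nonnegative integer coefficients. Finally, if a walk contains a segment $z$ enumerating an
edge $e$, then replacing $z$ by $zz$ yields another walk and adds $\one_e$ to the multiplicities.
This operation preserves the first and the last $k$-tuple, and every $k$-tuple that was a segment
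remains one. Applying it the appropriate number of times for each core edge turns $W(x,y,r)$ into
the desired walk.
\end{proof}

\section{The Tiling Lemma}\label{s:tile}

For sets $F$ and $B\ne\varnothing$ we write $d(F,B)=|F\cap B|/|B|$. The following statement
involves no degree condition. It is similar in spirit to results on pseudorandom hypergraph
matchings such as~\cite{EGJ}, but Theorem~\ref{t:erdos} and one martingale suffice to prove it.

\begin{prop}[Tiling Lemma]\label{p:tile}
Given integers $s\ge2$ and $m,r\ge1$ and a real $\eps>0$, the following holds for every
sufficiently large $n$. Let $|V|=n$, let $V^s$ be coloured with $r$ colours, and let $\ccF$ be a
family of at most $n^{s+1}$ subsets of $V^s$. Then there are monochromatic $(s,m)$-boxes
$B_1,\dots,B_N\subseteq V^s$ whose vertex sets are pairwise disjoint and cover all but at most
$\eps n$ elements of $V$, such that
\[
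\Bigl|\frac1N\sum_{i=1}^Nd(F,B_i)-d(F,V^s)\Bigr|\le\eps\qquad\text{for every }F\in\ccF .
\]
\end{prop}

The idea is to choose the boxes one by one. In each step we split almost all \emph{tuples} of
uncovered vertices into monochromatic boxes and pick one of these boxes at random. A random tuple
of the chosen box is then almost uniformly distributed, and nothing more is needed.

\begin{proof}
Asymptotic notation refers to $n\to\infty$, and all estimates are uniform in the colouring,
the set $F$, the step $i$, and the previous choices. Put $h=sm$,
$N=\lfloor(n-\sqrt n)/h\rfloor$, and $U_0=V$.

In step $i\in[N]$ we write $U=U_{i-1}$ and $u=|U|\ge\sqrt n$. Take a maximal family of
monochromatic $(s,m)$-boxes in $U^s$ that are pairwise disjoint \emph{as subsets of $U^s$}.
By Theorem~\ref{t:erdos} they cover all but $o(u^s)$ elements of $U^s$. Choose $B_i$ uniformly at
random from this family and set $U_i=U\setminus V(B_i)$. Let $\EE_i$ denote the expectation over
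this choice, given the earlier ones. Since the boxes in the family are disjoint and equally large,
\begin{equation}\label{e:uniform}
\EE_i\Bigl[\frac1{|B_i|}\sum_{T\in B_i}\psi(T)\Bigr]=\frac1{u^s}\sum_{T\in U^s}\psi(T)+o(1)
\end{equation}
holds for every function $\psi\colon U^s\to[0,s^2m]$.

Now fix $F\in\ccF$ and define
\[
\Phi_i=|U_i|\,d(F,U_i^s)=\frac{|F\cap U_i^s|}{|U_i|^{s-1}}\qquad\text{and}\qquad
\Delta_i=h\,d(F,B_i)+\Phi_i-\Phi_{i-1}.
\]
We claim that
\begin{equation}\label{e:drift}
\Delta_i=O(1)\qquad\text{and}\qquad\EE_i\Delta_i=o(1).
\end{equation}
To see this, put $\rho=d(F,U^s)$, so that $\Phi_{i-1}=\rho u$. For $v\in U$ let $g(v)u^{s-1}$ be
the total number of occurrences of $v$ in the tuples of $F\cap U^s$. Then $0\le g\le s$, and the
average of $g$ on $U$ is~$s\rho$. Set $G=\sum_{v\in V(B_i)}g(v)$. Only $O(u^{s-2})$ tuples in
$U^s$ have two or more entries in $V(B_i)$, and therefore
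\[
\Phi_i=\frac{\rho u^s-Gu^{s-1}+O(u^{s-2})}{(u-h)^{s-1}}=\rho u+(s-1)h\rho-G+O(1/u).
\]
Consequently,
\[
\Delta_i=h\,d(F,B_i)+(s-1)h\rho-G+O(1/u)=O(1).
\]
Applying~\eqref{e:uniform} to the indicator function of $F$ gives $\EE_id(F,B_i)=\rho+o(1)$.
Moreover, $G$ is the average over $B_i$ of the function $(v_1,\dots,v_s)\mapsto m\sum_jg(v_j)$,
so~\eqref{e:uniform} also gives $\EE_iG=ms\cdot s\rho+o(1)=sh\rho+o(1)$. The main terms cancel,
and~\eqref{e:drift} follows.

The partial sums of $\Delta_i-\EE_i\Delta_i$ form a martingale with bounded differences. By
Lemma~\ref{l:azuma}, the full sum has absolute value at most $n^{3/4}$ with probability
$1-\exp(-\Omega(\sqrt n))$. As $|\ccF|\le n^{s+1}$, there is an outcome for which this holds for
all $F\in\ccF$ at once. For this outcome, \eqref{e:drift} yields
\[
h\sum_{i=1}^Nd(F,B_i)+\Phi_N-n\,d(F,V^s)=\sum_{i=1}^N\Delta_i=o(n).
\]
Since $0\le\Phi_N\le|U_N|=n-hN=o(n)$, the proposition follows.
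\end{proof}

\section{The proof of Theorem~\ref{t:main}}\label{s:main}

It remains to put the three propositions together.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $t_0$ be given by Lemma~\ref{l:sample}. Since $2k>k+2$, we can choose $s\ge t_0$ so large that
\begin{equation}\label{e:const}
\eta=s^{-2k}\quad\text{and}\quad L=k(2s)^k\qquad\text{satisfy}\qquad216\,\eta s^2L\le1 .
\end{equation}
Next take $m\ge16sL$ large enough for two purposes. The Filling Lemma should apply to every rich
$k$-graph on $[s]$. Further, Theorem~\ref{t:erdos} with $\delta=\frac14$ and $r=2^{\binom{2s}k}$
should provide boxes with classes of size $L$ in products of $s$ or $2s$ sets of size $m$.
Finally, let $n$ be sufficiently large, and let $H=(V,E)$ be as in the theorem.

\stage{A} We begin by tiling $H$. For $v\in V$ and $T\in V^s$ put
\[
F_v=\{T'\in V^s\colon(T',v)\text{ is rich}\}\qquad\text{and}\qquad
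F_T=\{T'\in V^s\colon(T,T')\text{ is rich}\}.
\]
Call $T$ \emph{good} if it is rich and $d(F_T,V^s)\ge\frac9{10}$, and let $F_\star$ be the set of
good tuples. Lemma~\ref{l:sample} with $t=s+1$ gives $d(F_v,V^s)\ge\frac9{10}$ for every $v$.
The same lemma with $t=s$ and $t=2s$, together with Markov's inequality, gives
$d(F_\star,V^s)\ge1-11\eta$.

Colour each tuple in $V^s$ by its pattern and by whether it is good. Apply the Tiling Lemma with
$\eps=\eta$ to the family consisting of $F_\star$, all sets $F_v$, and all sets $F_T$. Among the
resulting boxes $B_1,\dots,B_N$, those consisting of good tuples are called \emph{tiles}. All
tuples in a tile $D$ have the same rich pattern $R(D)$. At most $12\eta N$ of the boxes are not
tiles, so the set $Z$ of vertices outside the tiles satisfies $|Z|\le13\eta n$.

\stage{B} Next we arrange the tiles and distribute $Z$ among them. A vertex $v\in Z$ \emph{fits}
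a box $B_i$ if $d(F_v,B_i)\ge\frac12$. A tile $D$ \emph{fits} $B_i$ if at least half of the tuples
in $D\times B_i$ are rich, which means that the average of $d(F_T,B_i)$ over $T\in D$ is at
least $\frac12$. Between tiles this relation is symmetric.

In both cases, the Tiling Lemma shows that the relevant density is at least $\frac9{10}-\eta$ on
average over $i\in[N]$. So it is less than $\frac12$ for at most $(\frac15+2\eta)N$ boxes. As
$(\frac45-14\eta)N-1\ge\frac N2$, every vertex in $Z$ fits at least $\frac N2$ tiles, and every
tile fits at least $\frac N2$ other tiles.

By Dirac's theorem we can therefore enumerate the tiles as $D_i$, $i\in\ZZ/M\ZZ$, in such a way
that $D_i$ always fits $D_{i+1}$. Moreover, we assign the vertices of $Z$ one after another, each
to a tile it fits that has so far received the fewest vertices among such tiles. Because of
$smN\ge(1-\eta)n$, no tile receives more than
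\[
\frac{2|Z|}N+1\le27\eta sm+1=:q
\]
vertices.

A \emph{port} of a tile $D=V_1\times\dots\times V_s$ is a $k$-tuple in
$V_{x_1}\times\dots\times V_{x_k}$, where $x$ is a core tuple of $R(D)$. In the next three stages
we successively choose paths of order between $2k$ and $L$ that start and end with ports. A vertex
is \emph{used} once it lies on one of them. Each tile will meet two paths from Stage~C, at most $q$
from Stage~D, and at most $q$ from Stage~E. By~\eqref{e:const} and $m\ge16sL$, the number of used
vertices in a tile thus never exceeds
\begin{equation}\label{e:used}
(2q+2)L=54\eta smL+4L\le\frac m{2s}.
\end{equation}
In particular, the proportion of tuples in a tile that contain a used vertex is always at most
$\frac1{2s}\le\frac18$.

\stage{C} For each $i$ in turn we link $D_i$ to $D_{i+1}$. At least a quarter of the tuples in
$D_i\times D_{i+1}$ are rich and contain no used vertex. By Theorem~\ref{t:erdos} they include a
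$(2s,L)$-box all of whose tuples have the same rich pattern $R$. On the two halves of $[2s]$ this
pattern induces $R(D_i)$ and a shifted copy of $R(D_{i+1})$. By Lemma~\ref{l:extend}\ref{i:half}
the core tuples of both halves are core tuples of $R$. So the Connecting Lemma gives a walk of
order at most $L$ from a core tuple of the first half to one of the second. We lift it to the
$(2s,L)$-box by Fact~\ref{f:lift} and obtain a path $P_i$ of previously unused vertices in
$V(D_i)\cup V(D_{i+1})$ that leads from a port of $D_i$ to a port of~$D_{i+1}$.

\stage{D} Now we cover the vertices $v\in Z$ one by one. Let $v$ be assigned to the tile $D$. At
least a quarter of the tuples $T\in D$ belong to $F_v$ and contain no used vertex. By
Theorem~\ref{t:erdos} they include an $(s,L)$-box $A$ such that all tuples in $A\times\{v\}$ have
the same rich pattern. This pattern induces $R(D)$ on $[s]$. Lifting the walk from
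Lemma~\ref{l:extend}\ref{i:vertex} to $A\times\{v\}$, we get a path $Q_v$ of order $3k$ that starts
and ends with ports of $D$ and consists of $v$ and previously unused vertices of $D$.

\stage{E} Consider a tile $D_i$, and let $v_1,\dots,v_j$ be the vertices assigned to it, where
possibly $j=0$. In the list
\[
P_{i-1},\;Q_{v_1},\;\dots,\;Q_{v_j},\;P_i
\]
of disjoint paths we have to join the last port of each path to the first port of the next one.
All these ports belong to $D_i$. For each of the first $j$ joins we take a walk of order at most
$L$ in $R(D_i)$ between the corresponding core tuples, as provided by the Connecting Lemma. We lift
it to a path in $V(D_i)$ that starts and ends with the given ports and otherwise consists of unused
vertices. This is possible, since by~\eqref{e:used} every class still has at least $L$ unused
vertices.

\stage{F} One join remains to be made in each tile $D_i$. For $a\in[s]$ let $f(a)$ be the number
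of vertices in the $a$-th class of $D_i$ that are unused or belong to one of the two ports to be
joined. By~\eqref{e:used} we have $(1-\frac1{2s})m\le f(a)\le m$. The Filling Lemma gives a walk in
$R(D_i)$ between the corresponding core tuples in which every $a$ occurs exactly $f(a)$ times. It
lifts to a path that joins the two ports and whose other vertices are precisely the unused vertices
of $D_i$.

The paths from Stages C--F now form a cyclic chain. Consecutive paths overlap in a port, and there
are no other overlaps. Together they cover $Z$ and all tiles. Gluing them along the ports produces
a cyclic ordering of $V$ in which any $k$ consecutive vertices are consecutive on one of the paths
and hence form an edge. This is a Hamiltonian cycle of $H$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski, and B.~Sudakov,
\emph{Large matchings in uniform hypergraphs and the conjectures of Erd\H os and Samuels},
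J. Combin. Theory Ser. A \textbf{119} (2012), 1200--1215.

\bibitem{CM}
O.~Cooley and R.~Mycroft,
\emph{The minimum vertex degree for an almost-spanning tight cycle in a $3$-uniform hypergraph},
Discrete Math. \textbf{340} (2017), 1172--1179.

\bibitem{Dirac}
G.~A.~Dirac, \emph{Some theorems on abstract graphs},
Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

\bibitem{EGJ}
S.~Ehard, S.~Glock, and F.~Joos, \emph{Pseudorandom hypergraph matchings},
Combin. Probab. Comput. \textbf{29} (2020), 868--885.

\bibitem{E}
P.~Erd\H os, \emph{On extremal problems of graphs and generalized graphs},
Israel J. Math. \textbf{2} (1964), 183--190.

\bibitem{EG}
P.~Erd\H os and T.~Gallai, \emph{On maximal paths and circuits of graphs},
Acta Math. Acad. Sci. Hungar. \textbf{10} (1959), 337--356.

\bibitem{HZ}
J.~Han and Y.~Zhao, \emph{Forbidding Hamilton cycles in uniform hypergraphs},
J. Combin. Theory Ser. A \textbf{143} (2016), 107--115.

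\bibitem{JLR}
S.~Janson, T.~\L uczak, and A.~Ruci\'nski, \emph{Random graphs}, Wiley, New York, 2000.

\bibitem{KK}
G.~Y.~Katona and H.~A.~Kierstead, \emph{Hamiltonian chains in hypergraphs},
J. Graph Theory \textbf{30} (1999), 205--212.

\bibitem{KM}
P.~Keevash and R.~Mycroft, \emph{A geometric theory for hypergraph matching},
Mem. Amer. Math. Soc. \textbf{233} (2015), no.~1098.

\bibitem{Lang}
R.~Lang, \emph{Tiling dense hypergraphs}, arXiv:2308.12281.

\bibitem{LS}
R.~Lang and N.~Sanhueza-Matamala, \emph{Minimum degree conditions for tight Hamilton cycles},
J. Lond. Math. Soc. (2) \textbf{105} (2022), 2249--2323.

\bibitem{LSband}
R.~Lang and N.~Sanhueza-Matamala, \emph{A hypergraph bandwidth theorem}, arXiv:2412.14891.

\bibitem{LSdirac}
R.~Lang and N.~Sanhueza-Matamala, \emph{Blowing up Dirac's theorem}, arXiv:2412.19912.

\bibitem{LSV}
R.~Lang, M.~Schacht, and J.~Volec, \emph{Tight Hamiltonicity from dense links of triples},
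preprint, 2024.

\bibitem{LWZZ}
H.~Lin, G.~Wang, J.~Zhang, and W.~Zhou,
\emph{Large tight components and Dirac thresholds for tight Hamilton cycles}, arXiv:2610.38560.

\bibitem{R4}
J.~Polcyn, Chr.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and B.~Sch\"ulke,
\emph{Minimum pair degree condition for tight Hamiltonian cycles in $4$-uniform hypergraphs},
Acta Math. Hungar. \textbf{161} (2020), 647--699.

\bibitem{PRRS}
J.~Polcyn, Chr.~Reiher, V.~R\"odl, and B.~Sch\"ulke,
\emph{On Hamiltonian cycles in hypergraphs with dense link graphs},
J. Combin. Theory Ser. B \textbf{150} (2021), 17--75.

\bibitem{R3}
Chr.~Reiher, V.~R\"odl, A.~Ruci\'nski, M.~Schacht, and E.~Szemer\'edi,
\emph{Minimum vertex degree condition for tight Hamiltonian cycles in $3$-uniform hypergraphs},
Proc. Lond. Math. Soc. (3) \textbf{119} (2019), 409--439.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{An approximate Dirac-type theorem for $k$-uniform hypergraphs},
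Combinatorica \textbf{28} (2008), 229--260.

\bibitem{Sch}
A.~Schrijver, \emph{Theory of linear and integer programming}, Wiley, Chichester, 1986.

\end{thebibliography}

\end{document}
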